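\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\peel}{{\rm peel}}
\newcommand{\Nor}{{\rm Nor}}
\newcommand{\reach}{{\rm reach}}

\begin{document}

\begin{center}
\Large\bf Sharp thresholds for the detection of low dimensionality\\ and optimal rates for data denoising
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A random sample is drawn on a compact set $\M\subset\R^d$, or on a parallel set around it. Aaron, Cholaquidis and Cuevas (2017) showed how to decide whether $\M$ has interior points by peeling a union of balls, and how to recover $\M$ from noisy data. We give sharp forms of both results. For detection, we remove the standardness assumption and find the critical radius, including its constant, for every absolutely continuous distribution. We also show that no rule can dispense with all assumptions. For denoising, we estimate any $d'$-dimensional set of positive reach at the almost sure rate $(\log n/n)^{2/(d'+2)}$, with no knowledge of the dimension, the noise level, the reach or the density. For manifolds of class $C^\beta$ a second estimator attains $(\log n/n)^{\beta/(d'+\beta)}$. For $d'\ge1$ both rates match minimax lower bounds, logarithm included.
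\end{abstract}

\section{Introduction}

\noindent\textit{The setting and previous work}. We want to learn about a compact set $\M\subset\R^d$ from an iid sample of size $n$. As in \cite{ACC}, there are two models.
\begin{itemize}
\item[] \textit{Noiseless model}: the sampling distribution has support $\M$.
\item[] \textit{Parallel model}: its support is the set $S$ of points at distance at most $R_1$ from $\M$, where $0<R_1<\reach(\M)$.
\end{itemize}

The main detection result of \cite{ACC}, Theorem 1, concerns the union of the balls of radius $r_n$ centred at the data, from which the balls touching its boundary are removed. If $\M$ has empty interior and satisfies a rolling condition, nothing is left. If the distribution is standard on a ball and $r_n$ exceeds a suitable multiple of $(\log n/n)^{1/d}$, something is left eventually, almost surely (a.s.). Picado and Oliveira \cite{PO} extend this to dependent data, under the same geometric assumptions. The question is tied to the smallest circumradius of a Voronoi cell. Weak limits for that quantity were found for Poisson samples by Calka and Chenavier \cite{CC} and, in the inhomogeneous case, by Pianoforte and Schulte \cite{PS}.

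In the parallel model, let $d'<d$ be the dimension of $\M$. The following rates in Hausdorff distance are known.
\begin{itemize}
\item[] Theorem 5 of \cite{ACC} gives, at best, $(\log n/n)^{2/(3(d+1))}$.
\item[] Aaron \cite{Aa} estimates the inner medial axis of $S$, under regularity conditions, at the rate $(\log n/n)^{2/(d+1)}$.
\item[] Genovese et al.\ \cite{GPVW} obtain $(\log n/n)^{2/(d'+2)}$ by sieve maximum likelihood. They assume a manifold without boundary, of known dimension, and uniform normal noise of known radius. Kim and Zhou \cite{KZ} show that the logarithm is needed.
\item[] For $C^\beta$ manifolds and uniform sampling on $S$, Aizenbud and Sober \cite{AS} obtain the pointwise rate $n^{-\beta/(d'+2\beta)}$. Aamari and Levrard \cite{AL} prove the lower bound $n^{-\beta/(d'+\beta)}$ in a related model with centred normal noise.
\end{itemize}

\medskip
\noindent\textit{The results and the plan of the paper}. Section \ref{sec:back} collects the tools. Section \ref{sec:det} deals with the noiseless model. Theorem \ref{th:lil} shows that peeling detects the interior as soon as the distribution is not singular, and that for a density $f$ the critical radius is exactly
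$$\Big(\frac{\log\log n}{c_d\,n^{d+2}\int f^{d+2}}\Big)^{1/(d(d+1))},$$
with an explicit constant $c_d$. Theorem \ref{th:rules} gives automatic rules, one of which needs no rolling condition. Proposition \ref{pr:imp} shows that some assumption is needed on each side of the alternative.

Section \ref{sec:den} deals with the parallel model. Theorems \ref{th:den} and \ref{th:auto} give the rate $(\log n/n)^{2/(d'+2)}$ for all sets of positive reach with empty interior, including sets with boundaries, corners or parts of different dimensions. The estimator of Theorem \ref{th:auto} takes the sample as its only input, and it also identifies $d'$ and estimates $R_1$. Theorem \ref{th:smooth} gives the rate $(\log n/n)^{\beta/(d'+\beta)}$ for $C^\beta$ manifolds, and Theorem \ref{th:low} gives matching lower bounds. These four results also cover densities that vanish at $\partial S$. Section \ref{sec:mink} treats the Minkowski content. Section \ref{sec:comp} comments on computation and on what remains open.

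\section{Geometric and probabilistic background}\label{sec:back}

\noindent\textit{Notation}. We write $\B(x,r)$ for the closed ball, $d_A(x)=d(x,A)$ for the distance to a set, $B(A,r)=\{d_A\le r\}$ for the parallel set and $d_H$ for the Hausdorff distance. Lebesgue measure is $\mu$, and $\omega_k$ is the volume of the unit ball of $\R^k$. The $r$-convex hull $C_r(A)$ is the complement of the union of the open balls of radius $r$ that miss $A$. It increases with $A$ and with $r$. The letters $c,C$ denote positive constants that may change from line to line.

\begin{definition}
A compact set $\M$ has property $(O_r)$ if each of its points lies on the boundary of an open ball of radius $r$ that misses $\M$.
\end{definition}

This forces $\mathring\M=\emptyset$, and it holds under the hypotheses of \cite[Th.~1(i)]{ACC}.

\medskip
\noindent\textit{Sets of positive reach}. The reach of $\M$ is the supremum of the $r$ such that every $x$ with $d_\M(x)<r$ has a unique nearest point $\pi_\M(x)\in\M$. The normal cone $\Nor(\M,p)$ is the polar of the tangent cone at $p$, so it is closed and convex. If $\reach(\M)\ge R_0>0$, the following facts hold \cite[Th.~4.8, Rem.~4.15, Th.~4.19]{Fed}; see also \cite{RZ}.
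\begin{itemize}
\item[(F1)] If $p$ is a nearest point to $x$, then $x-p\in\Nor(\M,p)$. If $w\in\Nor(\M,p)$ and $\|w\|<R_0$, then $d_\M(p+w)=\|w\|$. For all $w\in\Nor(\M,p)$ and $q\in\M$, we have $\langle w,q-p\rangle\le\|w\|\|q-p\|^2/(2R_0)$.
\item[(F2)] The Hausdorff dimension $\dim\M$ is an integer, which is smaller than $d$ if and only if $\mathring\M=\emptyset$. Every tangent cone spans at most $\dim\M$ dimensions, and some normal cone spans exactly $d-\dim\M$ dimensions.
\item[(F3)] If $\Phi$ is a diffeomorphism of $\R^d$ and $\Phi,\Phi^{-1},D\Phi$ have Lipschitz constants $l_1,l_2,l_3$, then $\reach(\Phi(\M))\ge l_2^{-2}(l_1/R_0+l_3)^{-1}$.
\end{itemize}

\begin{definition}
Let $0\le j\le d-1$, let $W$ be a linear subspace of codimension $j$, and let $u\in W$ be a unit vector. The set $\Gamma=\{v\in W:\|v\|=1,\ \langle v,u\rangle\ge1/2\}$ is a $j$-cap with centre $u$. A collar is a set of the form
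$$K(p,\Gamma,a,b,\eta)=\{p+sv+w:\ v\in\Gamma,\ a\le s\le b,\ w\perp W,\ \|w\|\le\eta\},\qquad 0<a<b.$$
\end{definition}

In the coordinates $(v,s,w)$, Lebesgue measure is $s^{d-j-1}\,dv\,ds\,dw$. So the volume of a collar is a constant times $\eta^j\int_a^bs^{d-j-1}ds$.

\begin{lemma}\label{le:geo}
Let $\reach(\M)\ge R_0>R_1>0$ and $S=B(\M,R_1)$.

(i) $C_r(S)=S$ for $r<R_0-R_1$.

(ii) If $\dim\M\le j\le d-1$, every unit vector $u\in\Nor(\M,p)$ is the centre of a $j$-cap contained in $\Nor(\M,p)$.
\end{lemma}
\begin{proof}
(i) Let $z\notin S$. If $d_S(z)\ge r$, the open ball of radius $r$ centred at $z$ misses $S$. Otherwise $z=p+hv$, with $v$ a unit normal at $p=\pi_\M(z)$ and $R_1<h<R_1+r$. The open ball of radius $r$ centred at $p+(R_1+r)v$ then contains $z$, and it misses $S$ by (F1).

(ii) The orthogonal complement $V$ of the tangent cone lies in $\Nor(\M,p)$, and $\dim V\ge d-j$ by (F2). Choose a subspace $V'\subset V\cap u^\perp$ of dimension $d-j-1$ and put $W=\R u\oplus V'$. Each vector of the corresponding cap is a positive multiple of $u$ plus a vector of $V'$, and so is normal.
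\end{proof}

\noindent\textit{Two probabilistic lemmas}. Both follow from standard results. The second is the Poisson form of the elementary lower bound that accompanies Janson's inequality.

\begin{lemma}\label{le:net}
Let $\mathcal K$ consist of the balls, the collars, and the intersections of a collar with a shell $\{a\le d_\M\le b\}$. Given an iid sample of size $n\ge2$ from $P$, let $\Omega_n$ be the event that every $K\in\mathcal K$ with $P(K)>a_d\log n/n$ contains a sample point. For a suitable $a_d$ depending only on $d$, we have $\PP(\Omega_n)\ge1-n^{-2}$.
\end{lemma}
\begin{proof}
A collar is defined by five polynomial inequalities of degree at most two, and a shell by two thresholds on one fixed function. Hence the VC dimension of $\mathcal K$ is at most some $V=V(d)$. By the $\eps$-net theorem \cite{BEHW}, for $q\ge8/n$ the sample misses some $K\in\mathcal K$ with $P(K)>q$ with probability at most $2(2n+1)^V2^{-qn/2}$.
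\end{proof}

\begin{lemma}\label{le:harris}
Let $Z$ count the $m$-point subsets of a Poisson process, with finite diffuse intensity $\nu$, that belong to a given measurable family. Then $\PP(Z=0)\ge e^{-\E Z}$.
\end{lemma}
\begin{proof}
Let $Z_s$ be the count for the intensity $s\nu$, let $\phi(s)=\PP(Z_s=0)$, and let $\Delta_x$ be the increase of $Z_s$ when the point $x$ is added. The event $\{Z_s=0\}$ is decreasing and $\{\Delta_x>0\}$ is increasing. The Margulis--Russo formula and the Harris--FKG inequality \cite[Ch.~19--20]{LP} give
$$-\phi'(s)=\int\PP(Z_s=0,\Delta_x>0)\,\nu(dx)\le\phi(s)\int\E\Delta_x\,\nu(dx)=\phi(s)\frac{d}{ds}\E Z_s .$$
Integrate over $s\in[0,1]$.
\end{proof}

\section{Detecting lower dimensionality}\label{sec:det}

\subsection{The critical radius for peeling}

Let $X_1,X_2,\dots$ be iid with a distribution $P_X$ of compact support $\M$, and put $\hat S_n(r)=\bigcup_{i\le n}\B(X_i,r)$. Following \cite{ACC}, $\peel(\hat S_n(r))$ is the union of those balls $\B(X_i,r)$ whose boundary does not meet $\partial\hat S_n(r)$. Let ${\rm Vor}(X_i)$ be the Voronoi cell of $X_i$ among $X_1,\dots,X_n$, and define
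$$\delta_n=\min_{i\le n}\ \sup\{\|z-X_i\|:z\in{\rm Vor}(X_i)\}.$$
This sequence is non-increasing. As in \cite[Prop.~3]{ACC},
\begin{equation}\label{eq:peel}
\peel(\hat S_n(r))\ne\emptyset\ \text{ if } r>\delta_n,\qquad \peel(\hat S_n(r))=\emptyset\ \text{ if } r<\delta_n.
\end{equation}
Indeed, if $r>\delta_n$ and $i$ attains the minimum, each point of $\partial\B(X_i,r)$ is strictly closer to another sample point. If $r<\delta_n$, each cell contains a segment that starts at its nucleus $X_i$ and is longer than $r$. This segment leaves $\hat S_n(r)$ at a point of $\partial\B(X_i,r)$.

Let $\mathcal A$ be the set of $(z_1,\dots,z_{d+1})\in(\R^d)^{d+1}$ for which the cell of $0$ among $0,z_1,\dots,z_{d+1}$ lies in $\B(0,1)$. Such a cell is a simplex with one facet for each $z_i$, so $\|z_i\|\le2$. Put
$$c_d={\rm vol}(\mathcal A)/(d+1)!\in(0,\infty).$$
For instance, $c_1=4$. Up to normalization, this is the constant in the weak limit of \cite{CC}.

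\begin{theorem}\label{th:lil}
Let $f$ be the density of the absolutely continuous part of $P_X$, and let $I=\int f^{d+2}\in[0,\infty]$. The following statements hold with probability one.

(i) For $r>0$, we have $\delta_n\ge r$ for all $n$ if and only if $\M$ has property $(O_r)$.

(ii) If $P_X$ is not singular, that is, if $I>0$, then
\begin{equation}\label{eq:lil}
\limsup_{n\to\infty}\frac{n^{d+2}\,\delta_n^{d(d+1)}}{\log\log n}\le\frac1{c_dI}.
\end{equation}

(iii) If $P_X$ is absolutely continuous, equality holds in \eqref{eq:lil}.

\noindent In particular, let $\rho_n=(\kappa\,n^{-(d+2)}\log\log n)^{1/(d(d+1))}$. If $\kappa c_dI>1$, then eventually $\peel(\hat S_n(r))\ne\emptyset$ for all $r\ge\rho_n$. If $\kappa c_dI<1$ and $P_X$ is absolutely continuous, then $\peel(\hat S_n(\rho_n))=\emptyset$ infinitely often.
\end{theorem}

\begin{proof}
(i) Under $(O_r)$, the centre of the empty ball at $X_i$ belongs to ${\rm Vor}(X_i)$. Conversely, let $\delta_n\ge r$ for all $n$, and let $x\in\M$. The sample a.s.\ converges to $\M$ in $d_H$. Take $i_n\le n$ with $X_{i_n}\to x$, and $z_n\in{\rm Vor}(X_{i_n})$ at distance $r$ from $X_{i_n}$. Any limit point $z$ of $z_n$ satisfies $\|z-x\|=d_\M(z)=r$.

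For (ii) and (iii), let $N(t)$ be an independent Poisson process of rate one. Then $\Pi_t=\{X_i:i\le N(t)\}$ is a Poisson process of intensity $tP_X$, with independent increments in $t$. Put $\delta(t)=\delta_{N(t)}$. Since $N(t)/t\to1$, we may replace $n$ and $\delta_n$ by $t$ and $\delta(t)$ in \eqref{eq:lil}. For $a>0$, define $r=r(t)$ by
$$t^{d+2}r^{d(d+1)}=a\log\log t,\qquad\text{so that}\qquad tr^d=(a\log\log t/t)^{1/(d+1)}.$$

Call a set of $d+2$ points a \textit{cage} if the cell of one of them, computed within the set, lies in the ball of radius $r$ around it. That point is interior to the convex hull of the others, so it is unique; we call it the centre. If $\Pi_t$ contains a cage, then $\delta(t)\le r$. By the Mecke formula, the mean number of cages in a Poisson process of intensity $tg\,d\mu$ is
\begin{equation}\label{eq:mecke}
\frac{a\log\log t}{(d+1)!}\int_{\mathcal A}\int g(x)\prod_{i=1}^{d+1}g(x+rz_i)\,dx\,dz .
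\end{equation}

(ii) Fix $a>1/(c_dI)$, and choose $m$ so large that $g=\min(f,m)$ satisfies $ac_d\int g^{d+2}>1$. By thinning, $\Pi_t$ contains a Poisson process of intensity $tg\,d\mu$. Tile $\R^d$ with cubes of side $r\log t$. Let $q_Q$ be the probability that this process has exactly $d+2$ points in the cube $Q$ and that they form a cage. Then $q_Q$ equals the mean number of cages inside $Q$ times $\exp(-t\int_Qg)$. The last factor tends to one uniformly in $Q$, because $tr^d\log^dt\to0$.

A cage lies in a single cube unless its centre is within $2r$ of a face, and the set of such centres in $\M$ has measure $o(1)$. Since $g$ is bounded and translations are continuous in $L^1$, \eqref{eq:mecke} gives
$$\sum_Qq_Q=(1+o(1))\,ac_d\Big(\int g^{d+2}\Big)\log\log t .$$
The cubes are independent. Hence $\PP(\delta(t)>r(t))\le\exp(-\sum_Q q_Q)\le(\log t)^{-\gamma}$ for some $\gamma>1$ and all large $t$. Apply the Borel--Cantelli lemma along $t=\theta^k$, with $\theta>1$. As $\delta$ is monotone, the upper limit is at most $\theta^{d+2}a$. Now let $\theta\downarrow1$ and $a\downarrow1/(c_dI)$.

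(iii) We may assume that $I<\infty$. Fix $a<1/(c_dI)$ and put $H=\{f>m\}$. Call a set of $d+2$ points \textit{bad} if it is a cage, or if it meets $H$ and has diameter at most $4r$. By the Mecke formula and H\"older's inequality, the mean number of bad subsets of $\Pi_t$ is at most $b\log\log t$, where
$$b=a\big(c_dI+C\|f1_H\|_{d+2}\|f\|_{d+2}^{d+1}\big)$$
and $C$ depends only on $d$. Fix $m$ so large that $b<1$. Call a set of $d+3$ points a \textit{cluster} if it misses $H$ and has diameter at most $4r$. The mean number of clusters in $\Pi_t$ is $O(t^{d+3}r^{d(d+2)})=O(tr^d\log\log t)$.

If $\Pi_t$ has no bad subset and no cluster, then $\delta(t)>r$. Indeed, suppose that the cell of $x$ lies in $\B(x,r)$. Its facets, at least $d+1$ in number, come from points of $T=\Pi_t\cap\B(x,2r)$, so $T$ has at least $d+2$ points. If $T$ meets $H$, it contains a bad set. Otherwise it is a cage or it contains a cluster.

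Choose $\gamma>0$ with $(1+\gamma)b<1$, and put $t_k=\exp(k^{1+\gamma})$. At stage $k$ we use the radius $r(t_k)$. Let $E_k$ be the event that $\Pi_{t_k}\setminus\Pi_{t_{k-1}}$ has no bad subset. These events are independent, and $\PP(E_k)\ge k^{-(1+\gamma)b}$ by Lemma \ref{le:harris}. So infinitely many of them occur.

The mean number of bad subsets of $\Pi_{t_k}$ that meet $\Pi_{t_{k-1}}$ is at most
$$(d+2)\frac{t_{k-1}}{t_k}\,b\log\log t_k=O\big(e^{-(k-1)^\gamma}\log k\big).$$
This is summable in $k$, and so is the mean number of clusters in $\Pi_{t_k}$. Therefore $\delta(t_k)>r(t_k)$ infinitely often. Let $a\uparrow1/(c_dI)$. The final assertions follow from \eqref{eq:peel}.
\end{proof}

\begin{remark}
Standardness on a ball, as assumed in \cite[Th.~1(ii)]{ACC}, makes $f$ bounded below on that ball, so it implies $I>0$. Theorem \ref{th:lil} thus contains that result, and it allows radii that are smaller by a power of $n$. The choice $r_n=n^{-1/d}$, which involves no unknown constant, works for every non-singular distribution.
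\end{remark}

\subsection{Automatic rules and their limits}

Part (i) of the next result frees \cite[Th.~2]{ACC} from its assumptions on the manifold structure, on the density and on the multiplier. Part (ii) removes the rolling condition by counting isolated points. It is close in spirit to the dimension estimators of \cite{CCP}. Let $J_n$ be the number of $i\le n$ such that $\|X_i-X_j\|>n^{-1/d}$ for all $j\le n$, $j\ne i$.

\begin{theorem}\label{th:rules}
The following statements hold eventually, a.s.

(i) Fix any $\lambda>0$ and put $r_n=\lambda\max_i\min_{j\ne i}\|X_i-X_j\|$. Then $\peel(\hat S_n(r_n))$ is non-empty if $P_X$ is not singular, and empty if $\M$ has property $(O_r)$ for some $r>0$.

(ii) $J_n>n/\log n$ if $P_X$ is not singular, and $J_n\le n/\log n$ if $\mu(B(\M,\eps))=o(1/|\log\eps|)$ as $\eps\to0$.
\end{theorem}
\begin{proof}
For $\mu$-almost every $x$ we have $nP_X(\B(x,n^{-1/d}))\to\omega_df(x)$. By Fatou's lemma, $\liminf\E J_n/n\ge\int fe^{-\omega_df}$, which is positive if $P_X$ is not singular. By a packing argument, moving one sample point changes $J_n$ by at most a constant depending on $d$. McDiarmid's inequality then gives $\liminf J_n/n>0$ a.s. In particular $r_n\ge\lambda n^{-1/d}$ eventually, while $\delta_n=o(n^{-1/d})$ by Theorem \ref{th:lil}. This proves the two assertions on non-singular distributions.

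For any $\eta>0$, cover $\M$ by finitely many balls of radius $\eta$ centred in $\M$. Eventually each of them contains two observations, so $r_n\to0$. Under $(O_r)$ we have $\delta_n\ge r$, which completes (i). Finally, the balls of radius $n^{-1/d}/2$ around the points counted by $J_n$ are disjoint. Hence $J_n\le2^d\omega_d^{-1}n\,\mu(B(\M,n^{-1/d}))$, which completes (ii).
\end{proof}

The volume condition in (ii) holds for every set of upper Minkowski dimension smaller than $d$. It also follows from $(O_r)$: in that case $\M\subset\{d_Z=r\}$ for the compact set $Z=\{d_\M=r\}$, and $s\mapsto\mu(B(Z,s))$ is locally Lipschitz on $(0,\infty)$ \cite{St}.

One would like a rule that needs no assumption at all. There is none, as we now show by diagonal arguments of the kind used in \cite{DP,DL}. A \textit{rule} is a sequence of Borel sets $T_n\subset(\R^d)^n$, and it answers ``$\mathring\M\ne\emptyset$'' when the sample falls in $T_n$. It is \textit{correct} for a distribution if its answer is right eventually, a.s.

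\begin{proposition}\label{pr:imp}
(i) A rule that is correct for all finitely supported distributions fails for some distribution with support $[0,1]^d$.

(ii) A rule that is correct for all uniform distributions on finite unions of disjoint closed cubes fails for some distribution with compact Lebesgue-null support.
\end{proposition}
\begin{proof}
(i) Let $(x_k)$ be dense in $[0,1]^d$, and let $P_1$ be the unit mass at $x_1$. Given $P_k$, choose $n_k>n_{k-1}$ with $P_k^{n_k}(T_{n_k})<1/4$. Let $P_{k+1}$ be the mixture of $P_k$ and the unit mass at $x_{k+1}$, the latter with weight $2^{-k-2}/n_k$. The limit $P$ has support $[0,1]^d$ and is within $1/(4n_k)$ of $P_k$ in total variation. Hence $P^{n_k}(T_{n_k})\le1/2$ for every $k$.

(ii) Let $P_1$ be uniform on a cube. Given $P_k$, uniform on a finite union $\M_k$ of disjoint cubes, choose $n_k>n_{k-1}$ and a compact set $F_k\subset T_{n_k}$ with $P_k^{n_k}(F_k)>1/2$. Split each cube of $\M_k$ into $N^d$ equal cubes, and shrink each of these about its centre to half its volume. As $N\to\infty$, the resulting uniform densities converge weak-$*$ in $L^\infty$ to that of $P_k$, and the same holds for their tensor powers. For large $N$ we thus obtain $\M_{k+1}$ and $P_{k+1}$ with $P_{k+1}^{n_i}(F_i)>1/2$ for all $i\le k$. A weak limit point $P$ of $(P_k)$ is carried by the null set $\bigcap_k\M_k$. Since $F_i$ is closed, $P^{n_i}(T_{n_i})\ge1/2$ for every $i$.
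\end{proof}

\section{Optimal denoising in the parallel model}\label{sec:den}

Let $0<R_1<R_0$, $0\le d'\le d-1$, $f_0>0$ and $\alpha\ge0$. Let $\mathcal P$ be the class of distributions with support $S=B(\M,R_1)$, where $\M$ is compact, $\reach(\M)\ge R_0$ and $\dim\M\le d'$, and with a density satisfying
\begin{equation}\label{eq:model}
f(y)\ge f_0\,(R_1-d_\M(y))^\alpha,\qquad y\in S.
\end{equation}
The model of \cite{ACC} is the case $\alpha=0$. Positive values of $\alpha$ were considered for planar curves in \cite{GPVW2}. They arise with additive noise: \eqref{eq:model} holds for $X+Z$ if $Z$ is uniform on $\B(0,R_1)$ and independent of $X$, and the law of $X$ on $\M$ gives mass at least $c\eta^\alpha$ to the balls of radius $\eta\le R_1$ centred in $\M$. The sample is $\Y_n=\{Y_1,\dots,Y_n\}$, and we put
$$\eps_{n,j}=(\log n/n)^{2/(j+2+2\alpha)}.$$

\subsection{The algorithm}

The distance to the boundary of $C_r(\Y_n)$ is determined by a single empty ball. Such a ball can enter $S$ to a depth of order $\eps_{n,d-1}$, so this distance cannot take advantage of a small $d'$. However, $\M$ has a whole cap of normal directions at each point, and it is much harder for empty balls to enter $S$ in all these directions at once. This suggests the following procedure, first described for given $r>0$ and $j\in\{0,\dots,d-1\}$.

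\begin{enumerate}
\item \textit{Measure the depth along caps}. For $x\in D_n=C_r(\Y_n)$ and a unit vector $v$, put
$$\ell(x,v)=\inf\{s\ge0:\ d(x+(s+r)v,\Y_n)>r\},\qquad G_j(x)=\inf_{\Gamma}\,\max_{v\in\Gamma}\ell(x,v),$$
where $\Gamma$ runs over all $j$-caps. The function $\ell$ is upper semicontinuous in $(x,v)$. Hence $G_j$ is upper semicontinuous on the compact set $D_n$.
\item \textit{Keep the points whose depth cannot be increased quickly}. Put
$$\hat\M_j=\Big\{x\in D_n:\ G_j(y)\le G_j(x)+\tfrac14\|x-y\|\ \text{ for all }y\in D_n\Big\},\qquad \hat R_j=\max_{D_n}G_j.$$
\item \textit{Choose $r$ and $j$ from the data}. Put
$$\hat r=\tfrac12\sup\{r\in(0,1]:\ C_r(\Y_n)\subset B(\Y_n,1/\log n)\}.$$
With $r=\hat r$, put $\hat d=\min\{j:\hat R_j\le\hat R_{d-1}+1/\log n\}$, $\hat\M=\hat\M_{\hat d}$ and $\hat R=\hat R_{\hat d}$.
\end{enumerate}

The points retained in step 2 are those of Ekeland's variational principle \cite{Ek}. Using them, rather than a level set of $G_j$, avoids any threshold depending on $R_1$, $f_0$ or $\alpha$. A data-driven choice of $r$ for the $r$-convex hull was proposed earlier in \cite{RS}.

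\subsection{Asymptotics}

\begin{theorem}\label{th:den}
Let $0<r_-<R_0-R_1$. There are constants $C$ and $n_0$, depending only on $d,\alpha,f_0,R_1,r_-$, with the following property. For every distribution in $\mathcal P$ and every $n\ge n_0$, with probability at least $1-n^{-2}$,
$$d_H(\hat\M_j,\M)\le C\eps_{n,j},\qquad R_1-C\eps_{n,j}\le\hat R_j\le R_1,$$
simultaneously for all $r\in[r_-,R_0-R_1)$ and all $j\in\{d',\dots,d-1\}$.
\end{theorem}

\begin{proof}
We work on the event $\Omega_n$ of Lemma \ref{le:net}, with $n$ large. Put $\rho=\min(r_-,R_1)$.

\textit{Step 1: $\M\subset D_n\subset S$}. If $y\in S$ and $\eta\le R_1$, then $\B(y,\eta)$ contains a ball of radius $\eta/4$ on which $d_\M\le R_1-\eta/4$. So its probability is at least $f_0\omega_d(\eta/4)^{d+\alpha}$. It follows that
\begin{equation}\label{eq:dense}
d_H(\Y_n,S)\le C(\log n/n)^{1/(d+\alpha)}\le\rho/4 .
\end{equation}
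An open ball of radius $r$ that contains $p\in\M$ contains an open ball of radius $\rho/2$ that still contains $p$. The centre of the latter lies in $S$, so this ball meets $\Y_n$. Hence $\M\subset D_n$. Lemma \ref{le:geo}(i) gives $D_n\subset S$.

\textit{Step 2: an upper bound for the depth}. We claim that
\begin{equation}\label{eq:up}
G_j(x)\le R_1-\tfrac12d_\M(x),\qquad x\in D_n.
\end{equation}
Write $x=p+hu$, where $p=\pi_\M(x)$, $h=d_\M(x)\le R_1$ and $u$ is a unit normal at $p$. When $h=0$, any unit normal will do, and one exists by (F2). Take the $j$-cap $\Gamma\subset\Nor(\M,p)$ with centre $u$ given by Lemma \ref{le:geo}(ii).

Fix $v\in\Gamma$ and $t\in(R_1+r,R_0)$. Since $\|hu+rv\|<t$, there is $s>0$ such that $w=hu+(s+r)v$ has norm $t$. The normal cone is convex, so $w\in\Nor(\M,p)$. By (F1), the point $p+w=x+(s+r)v$ is at distance $t$ from $\M$, and hence at distance more than $r$ from $\Y_n$. Thus $\ell(x,v)\le s$. On the other hand, $t\ge\langle w,v\rangle\ge h/2+s+r$. Letting $t\downarrow R_1+r$ gives $\ell(x,v)\le R_1-h/2$, which proves \eqref{eq:up}.

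\textit{Step 3: a lower bound on $\M$}. Let $\eps=C_1\eps_{n,j}$, with $C_1$ to be chosen and $n$ so large that $\eps\le R_1/3$. We claim that
\begin{equation}\label{eq:down}
G_j(p)\ge R_1-3\eps,\qquad p\in\M.
\end{equation}
Let $\Gamma$ be any $j$-cap, and consider the collar $K=K(p,\Gamma,R_1-2\eps,R_1-\eps,\sqrt{\eps\rho/2})$. Its points $y$ satisfy
$$\|y-p\|^2\le(R_1-\eps)^2+\eps R_1/2\le(R_1-\eps/2)^2 .$$
So $f\ge f_0(\eps/2)^\alpha$ on $K$, and the probability of $K$ is at least $c\,\eps^{1+\alpha+j/2}$. This exceeds $a_d\log n/n$ if $C_1$ is large. Hence $K$ contains a sample point $Y=p+av+w$, with $v\in\Gamma$, $R_1-2\eps\le a\le R_1-\eps$, $w\perp v$ and $\|w\|^2\le\eps r/2$.

Let $0\le s\le R_1-3\eps$ and $z=p+(s+r)v$. If $s+r\le a$, then $z\in S$, and $d(z,\Y_n)\le r$ by \eqref{eq:dense}. Otherwise $0<s+r-a\le r-\eps$, and
$$\|z-Y\|^2\le(r-\eps)^2+\eps r/2\le r^2 .$$
Therefore $\ell(p,v)\ge R_1-3\eps$. As $\Gamma$ was arbitrary, \eqref{eq:down} follows.

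\textit{Step 4: conclusion}. The bounds on $\hat R_j$ follow from \eqref{eq:up} and \eqref{eq:down}. If $x\in\hat\M_j$, take $y=\pi_\M(x)$ in the definition of $\hat\M_j$. This gives
$$R_1-3\eps\le G_j(x)+\tfrac14d_\M(x)\le R_1-\tfrac14d_\M(x),$$
so $d_\M(x)\le12\eps$. Conversely, given $p\in\M$, let $x$ maximize $G_j(\cdot)-\frac14\|\cdot-p\|$ on $D_n$. The triangle inequality shows that $x\in\hat\M_j$. Moreover,
$$R_1-\tfrac14\|x-p\|\ge G_j(x)-\tfrac14\|x-p\|\ge G_j(p)\ge R_1-3\eps,$$
so $\|x-p\|\le12\eps$.
\end{proof}

The choices made in step 3 of the algorithm preserve the rate.

\begin{theorem}\label{th:auto}
Let $\M$ be a compact set with empty interior and dimension $d'$, and let $0<R_1<\reach(\M)$. Suppose that the sampling distribution has support $B(\M,R_1)$ and satisfies \eqref{eq:model} for some $f_0>0$ and $\alpha\ge0$. Then, with probability one, $\hat d=d'$ for all large $n$, and
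$$d_H(\hat\M,\M)+|\hat R-R_1|=\mathcal O\big((\log n/n)^{2/(d'+2+2\alpha)}\big).$$
\end{theorem}

\begin{proof}
Put $R_0=\reach(\M)$ and $\tau=\min(1,R_0-R_1)$. Almost surely, $\Omega_n$ occurs for all large $n$.

We first show that $2\hat r\to\tau$. By Lemma \ref{le:geo}(i) and \eqref{eq:dense}, eventually $C_r(\Y_n)\subset S\subset B(\Y_n,1/\log n)$ for all $r<\tau$. Thus $2\hat r\ge\tau$. Suppose that $2\hat r>r$ infinitely often, for some $r>\tau$. Then $\tau=R_0-R_1$, and every $z\notin S$ lies, for infinitely many $n$, in an open ball of radius $r$ that misses $\Y_n$.

Take any $x$ with $0<d_\M(x)<R_1+r$, a nearest point $p\in\M$, and $v=(x-p)/\|x-p\|$. By (F1), $y=p+R_1v$ is a limit of points $z\notin S$. Letting $n\to\infty$ and then $z\to y$, we obtain a closed ball of radius $r$ that contains $y$ and whose interior misses $S$. Since $\B(p,R_1)\subset S$, its centre must be $o=p+(R_1+r)v$. Hence $d_\M(o)=R_1+r=\|o-p\|$. As $x$ lies strictly between $p$ and $o$, its only nearest point is $p$. This gives $R_0\ge R_1+r$, a contradiction.

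Theorem \ref{th:den} therefore applies eventually with $r=\hat r$ and $r_-=\tau/4$. It gives $|\hat R_j-R_1|=o(1/\log n)$ for $j\ge d'$, so $\hat d\le d'$ eventually. It remains to show that $\liminf\hat R_j>R_1$ for $j<d'$.

By (F2), there is $p\in\M$ whose normal cone spans only $d-d'$ dimensions. Eventually $p\in D_n$, so $\hat R_j\ge G_j(p)$. Suppose that $\liminf G_j(p)\le R_1$. Along a subsequence there are $j$-caps $\Gamma_n$, converging to a $j$-cap $\Gamma$, on which $\ell(p,\cdot)\le R_1+o(1)$. Passing to the limit, for each $v\in\Gamma$ there is $s\in[0,R_1]$ such that $z=p+(s+\tau/2)v$ satisfies $d_S(z)\ge\tau/2$. Then $d_\M(z)\ge R_1+\tau/2\ge\|z-p\|$. So $p$ is a nearest point to $z$, and $v\in\Nor(\M,p)$. This is impossible, because $\Gamma$ spans $d-j>d-d'$ dimensions.
\end{proof}

\begin{remark}
Neither geometric hypothesis can be dropped while $R_1$ is unknown. The planar disc of radius $2R_1$ is a parallel set of its centre, of a circle of reach exactly $R_1$, and of a smaller disc. If $R_1$ is known, as it may be in \cite[Th.~5]{ACC}, interior points are allowed. Use $\min(G_{d-1},R_1)$ in place of $G_j$. Then \eqref{eq:up} is trivial on $\M$, the rest of the proof of Theorem \ref{th:den} is unchanged, and the rate is $\eps_{n,d-1}$.
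\end{remark}

\begin{remark}
For $\alpha=0$, \cite[Th.~4]{ACC} estimates $R_1$ with exponent $\min\{1/(d-d'),2/(d+1)\}$. Our exponent $2/(d'+2)$ is strictly larger whenever $d'<d-1$. If a finite denoised sample is wanted, any maximal $1/n$-separated subset of $\hat\M$ has the same rate as $\hat\M$.
\end{remark}

\subsection{Smooth manifolds}

Fix an integer $\beta\ge2$, a radius $R_2\in(R_1,R_0)$ and $L>0$. Let $\mathfrak M_\beta$ be the class of compact $d'$-dimensional $C^\beta$ submanifolds $\M$, without boundary, such that $\reach(\M)\ge R_0$ and $\|D^\beta d_\M^2\|\le L$ on $\{d_\M<R_2\}$. Let $\mathcal P_\beta\subset\mathcal P$ be the corresponding class of distributions.

The bound on $d_\M^2$ follows from the usual bounds on charts. Indeed, $\nabla d_\M^2=2({\rm id}-\pi_\M)$. In a chart $\psi$, the point $\pi_\M(y)=\psi(z)$ solves $D\psi(z)^T(y-\psi(z))=0$. The Jacobian of this equation in $z$ is uniformly invertible for $d_\M(y)<R_2<R_0$, so the implicit function theorem bounds $\pi_\M$ in $C^{\beta-1}$.

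The estimator is the core of an almost thinnest tube containing the data. Fix a $d_H$-dense sequence in $\mathfrak M_\beta$, and compute $\hat\M_{d'}$ with $r=R_0-R_2$. Consider the members $\M'$ of the sequence with $d_H(\M',\hat\M_{d'})<1/\log n$. Let $\tilde\M$ be the first of them that minimizes $\max_id(Y_i,\M')$ up to an error $1/n$. If there is no such member, put $\tilde\M=\hat\M_{d'}$. The values of $R_1$, $f_0$ and $\alpha$ are not used.

\begin{theorem}\label{th:smooth}
There are constants $C$ and $n_0$, depending only on the parameters of $\mathcal P_\beta$, such that for every distribution in $\mathcal P_\beta$ and every $n\ge n_0$, with probability at least $1-n^{-2}$,
$$d_H(\tilde\M,\M)\le C(\log n/n)^{\beta/(d'+\beta(1+\alpha))}.$$
\end{theorem}

\begin{proof}
We work on $\Omega_n$, with $n$ large. By Theorem \ref{th:den}, all members of the sequence that are close enough to $\M$ are admissible. Hence
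\begin{equation}\label{eq:fit}
\eps:=d_H(\tilde\M,\M)\le2/\log n,\qquad\Y_n\subset B(\tilde\M,R_1+1/n).
\end{equation}
Assume that $\eps>0$. There is $q\in\M$ with $d_{\tilde\M}(q)=\eps$. This is clear unless the Hausdorff distance is attained at some $q'\in\tilde\M$. In that case $q'$ maximizes $d_\M$ on the manifold $\tilde\M$, so the gradient $(q'-\pi_\M(q'))/\eps$ is normal to $\tilde\M$ at $q'$. By (F1), $q=\pi_\M(q')$ has the required property.

Write $q=p+\eps u$ with $p=\pi_{\tilde\M}(q)$. Let $\Gamma$ be the $d'$-cap with centre $u$ in the normal space of $\tilde\M$ at $p$. Put $\gamma=(R_2-R_1)/4$ and $F=d_{\tilde\M}^2-d_\M^2$. For $v\in\Gamma$ and $s\in[R_1/2,R_1+\gamma]$, (F1) gives
\begin{equation}\label{eq:ray}
d_\M(q+sv)\le s,\qquad d_{\tilde\M}(q+sv)=\|\eps u+sv\|\ge s+\eps/2 .
\end{equation}
Thus $F(q+sv)\ge R_1\eps/2$.

On $\{d_\M<R_1+3\gamma\}$ we have $|F|\le2R_2\eps$ and $\|D^\beta F\|\le2L$. Taylor's formula and the equivalence of norms on polynomials give the Landau--Kolmogorov inequality
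$$\|\nabla F(y)\|\le C\Big(h^{-1}\sup_{\B(y,h)}|F|+h^{\beta-1}\sup_{\B(y,h)}\|D^\beta F\|\Big).$$
With $h=\eps^{1/\beta}$ we get $\|\nabla F\|\le C\eps^{1-1/\beta}$ on $\{d_\M<R_1+2\gamma\}$. Consequently, for a small constant $c_1$, we have $F\ge R_1\eps/4$ on the whole collar
$$K=K(q,\Gamma,R_1/2,R_1+\gamma,c_1\eps^{1/\beta}).$$
Hence $d_{\tilde\M}-d_\M\ge3b\eps$ on $K$, where $b=R_1/(24R_2)$. Let
$$K'=K\cap\{R_1-2b\eps\le d_\M\le R_1-b\eps\}.$$
On $K'$ we have $d_{\tilde\M}\ge R_1+b\eps$. By \eqref{eq:fit}, either $b\eps\le1/n$, and we are done, or $K'$ contains no sample point.

Consider the second case, and fix the coordinates $v,w$ in $K$. The function $s\mapsto d_\M(q+sv+w)$ is $1$-Lipschitz. By \eqref{eq:ray}, it is at most $R_1/2+\|w\|<R_1-2b\eps$ at $s=R_1/2$. It is at least $R_1+\gamma-\|w\|-\eps>R_1$ at $s=R_1+\gamma$. So the values of $s$ giving points of $K'$ have measure at least $b\eps$, and $\mu(K')\ge c\,\eps^{1+d'/\beta}$. Since $f\ge f_0(b\eps)^\alpha$ on $K'$, the definition of $\Omega_n$ yields $c\,\eps^{1+\alpha+d'/\beta}\le a_d\log n/n$.
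\end{proof}

\subsection{Optimality of the rates}

The next proof uses perturbations by small bumps, as in \cite{GPVW,KZ,AL}. Since $\mathcal P_2\subset\mathcal P$, the case $\beta=2$ shows that Theorem \ref{th:den} is optimal, even among estimators that know all the parameters.

\begin{theorem}\label{th:low}
Let $1\le d'\le d-1$, $\beta\ge2$, $\alpha\ge0$ and $0<R_1<R_2<R_0$. If $f_0$ is small enough and $L$ is large enough, there is $c_0>0$ such that
$$\liminf_{n\to\infty}\ \inf_{\M_n}\ \sup_{P\in\mathcal P_\beta}P^n\Big(d_H(\M_n,\M)\ge c_0(\log n/n)^{\beta/(d'+\beta(1+\alpha))}\Big)\ge\frac12,$$
where the infimum is over all estimators.
\end{theorem}

\begin{proof}
\textit{The manifolds}. Let $\M_0$ be the sphere of radius $3R_0$ centred at the origin of $\R^{d'+1}\subset\R^d$. Write $d_0$ and $\pi_0$ for its distance function and its projection. Put
$$\eps=2c_0(\log n/n)^{\beta/(d'+\beta(1+\alpha))},\qquad h=\Lambda\eps^{1/\beta},$$
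where $\Lambda\ge1$ is a large constant. Choose $5h$-separated points $x_1,\dots,x_N\in\M_0$, with $N\ge ch^{-d'}$. Take a smooth $\varphi:\R^d\to[0,1]$, supported in the unit ball, with $\varphi(0)=1$. For $\sigma\in\{0,1\}^N$ define
$$\Phi_\sigma(x)=x+\eps\sum_i\sigma_i\,\varphi\Big(\frac{x-x_i}h\Big)\frac{x_i}{\|x_i\|},\qquad\M_\sigma=\Phi_\sigma(\M_0),\qquad S_\sigma=B(\M_\sigma,R_1).$$
We have $\|D\Phi_\sigma-{\rm id}\|=o(1)$ and $\|D^2\Phi_\sigma\|\le C/\Lambda^2$, and the derivatives up to order $\beta$ are bounded. By (F3), $\M_\sigma\in\mathfrak M_\beta$ when $\Lambda$, $L$ and $n$ are large. Also $|d_{\M_\sigma}-d_0|\le\eps$.

Let $d_0(y)\le R_0$, let $p=\pi_0(y)$, and let $\Phi_\sigma(x)$ be the point of $\M_\sigma$ nearest to $y$. By (F1),
$$d_0(y)^2+\tfrac23\|x-p\|^2\le\|y-x\|^2\le(d_0(y)+2\eps)^2 .$$
So $\|x-p\|\le C\sqrt\eps\le h$ if $\Lambda$ is large. Thus $d_{\M_\sigma}(y)$ can depend on $\sigma_i$ only if $\|p-x_i\|\le2h$, and it equals $d_0(y)$ if there is no such $i$ with $\sigma_i=1$.

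This has two consequences. First, taking $y=x_i+\eps x_i/\|x_i\|$, we see that $d_H(\M_\sigma,\M_{\sigma'})\ge\eps$ whenever $\sigma_i\ne\sigma'_i$. Second, the sets
$$U_i=\{y:\ |d_0(y)-R_1|\le2\eps,\ \|\pi_0(y)-x_i\|\le2h\}$$
are disjoint and congruent, $S_\sigma\cap U_i$ depends only on $\sigma_i$, and $S_\sigma$ coincides with $S_0=B(\M_0,R_1)$ outside $\bigcup_iU_i$.

\textit{The distributions}. On $S_0\setminus\bigcup_iU_i$, let $P_\sigma$ have density $\kappa_n(R_1+\eps-d_0)^\alpha$. On each $S_\sigma\cap U_i$, let it be uniform with total mass $q=\kappa_n(3\eps)^\alpha\mu(U_i)$. The normalizing constant $\kappa_n$ does not depend on $\sigma$, and it tends to $\kappa=1/\int_{S_0}(R_1-d_0)^\alpha$. We have $R_1-d_{\M_\sigma}\le R_1+\eps-d_0$, and the right side is at most $3\eps$ on $U_i$. Hence $P_\sigma\in\mathcal P_\beta$ for large $n$ if $f_0<\kappa$.

\textit{An empty region}. We have $N\ge n^\gamma$ for large $n$, with $\gamma>0$ independent of $c_0$. Also $q\le C\eps^{1+\alpha}h^{d'}$, so $nq\le(\gamma/4)\log n$ if $c_0$ is small. The mean number of regions $U_i$ with no sample point is then $N(1-q)^n\ge n^{\gamma/2}$. Its variance is at most its mean, because $(1-2q)^n\le(1-q)^{2n}$. So, with probability tending to one, some $U_i$ is empty.

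Give $\sigma$ the uniform prior. If $U_i$ is empty, the likelihood does not depend on $\sigma_i$, so the posterior is invariant under flipping $\sigma_i$. No set is at distance less than $\eps/2$ from both manifolds of such a pair. The posterior probability that $d_H(\M_n,\M_\sigma)\ge\eps/2$ is therefore at least $1/2$.
\end{proof}

\section{Estimation of the Minkowski content}\label{sec:mink}

The Minkowski content is $L_0(\M)=\lim_{t\to0}V(t)/(\omega_{d-d'}t^{d-d'})$, where $V(t)=\mu(B(\M,t))$. Theorem 7 of \cite{ACC} estimates it consistently in the parallel model, without a rate. A rate follows from Theorem \ref{th:auto} by using the polynomial form of $V$, an idea taken from \cite{BCCF}.

\begin{corollary}
Under the assumptions of Theorem \ref{th:auto}, let $Q_n$ be the polynomial of degree at most $d$ that agrees with $t\mapsto\mu(B(\hat\M,t))$ at $t=i\hat R/(d+1)$, $i=1,\dots,d+1$. Let $\hat L$ be its coefficient of $t^{d-\hat d}$, divided by $\omega_{d-\hat d}$. Then $\hat L-L_0(\M)=\mathcal O(\eps_{n,d'})$ a.s.
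\end{corollary}
\begin{proof}
On $[0,\reach(\M))$, $V$ is a polynomial of degree at most $d$ \cite[Th.~5.6]{Fed}. The set $\M$ is covered by finitely many $d'$-dimensional Lipschitz graphs \cite{RZ}, so $V(t)=O(t^{d-d'})$. The coefficient of $t^{d-d'}$ in $V$ is therefore $\omega_{d-d'}L_0(\M)$. With $e=d_H(\hat\M,\M)$, we have $V(t-e)\le\mu(B(\hat\M,t))\le V(t+e)$ at the nodes. These nodes converge to distinct points of $(0,R_1]$. So the coefficients of $Q_n-V$ are $\mathcal O(e)$, and $\hat d=d'$ eventually.
\end{proof}

\section{Computational aspects and open questions}\label{sec:comp}

The rules of Section \ref{sec:det} need only the Voronoi diagram and the nearest-neighbour distances. The quantities $\hat r$, $\hat R_j$ and $\hat\M_j$ are defined by first-order formulas in a fixed number of variables, involving $O(n)$ polynomials of bounded degree. They are therefore semialgebraic, and in particular measurable, functions of the data. For fixed $d$, quantifier elimination computes them with a polynomial number of arithmetic operations. We make no claim of practical efficiency, and the estimator of Theorem \ref{th:smooth} is of theoretical interest only.

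Some questions are not settled here. Theorem \ref{th:auto} holds for each fixed distribution, whereas the uniform bound of Theorem \ref{th:den} requires admissible values of $r$ and $j$. The estimator $\tilde\M$ requires the class $\mathfrak M_\beta$ to be given. Finally, we do not claim that the rates for $R_1$ and $L_0(\M)$ are optimal, or that the logarithm is needed when $d'=0$.

\end{document}
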